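\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

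\title[Euler classes and triangular bases]{Euler classes and triangular bases of rank-2 cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved the support conjecture for the triangular bases of skew-symmetric rank-2 quantum cluster algebras, together with the positivity, unimodality and exact degree of each coefficient. We give a short proof of this theorem. We show that each coefficient is the graded rank of multiplication by an Euler class on a product of two Grassmannians, and we decide when that class vanishes by counting dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ}, and their quantizations \cite{BZ1}, grew out of the study of canonical bases. In the acyclic case, Berenstein and Zelevinsky \cite{BZ2} defined a basis of this kind, the triangular basis. Its definition, recalled in \S2 for rank 2, is recursive, and does not reveal which Laurent monomials occur in a given basis element.

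For the rank-2 algebras $\mathcal{A}_\vv(b,c)$, an answer was conjectured by Lee, Li, Rupel and Zelevinsky \cite[Conjecture 11]{LLRZ}. We consider only the skew-symmetric case $b=c=r\ge1$. For $(a_1,a_2)\in\ZZ_{\ge0}^2$, write the triangular basis element as
\begin{equation}\label{eq:C}
C[a_1,a_2]=\sum_{p=0}^{a_2}\sum_{q=0}^{a_1} e(p,q)X^{(rp-a_1,\,rq-a_2)},\qquad e(p,q)\in\ZZ[\vv^{\pm1}],
\end{equation}
and put
\begin{align*}
D(p,q)&=r(a_1q+a_2p-p^2-rpq-q^2),\\
\Phi^{im}_+&=\{(a_1,a_2)\in\ZZ_{>0}^2\mid a_1^2-ra_1a_2+a_2^2\le0\}.
\end{align*}
Our purpose is to give a short proof of the following theorem of Li. Part (i) is the conjecture for $b=c$.

\begin{theorem}[{\cite[Theorem 1.2]{Li1}}]\label{thm:main}
Let $(a_1,a_2)\in\Phi^{im}_+$, $0\le p\le a_2$ and $0\le q\le a_1$. Write $D=D(p,q)$ and $e(p,q)=\sum_i e_i\vv^i$.

{\rm(i)} The coefficient $e(p,q)$ is nonzero exactly when $D\ge0$.

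{\rm(ii)} If $D\ge0$, then the integers $e_i$ have these properties:
\begin{itemize}
\item $e_i=e_{-i}$ for all $i$;
\item $e_D=e_{-D}=1$;
\item $e_i>0$ for $i\in\{-D,-D+2r,\dots,D\}$, and $e_i=0$ for all other $i$;
\item the sequence $e_{-D},e_{-D+2r},\dots,e_D$ is unimodal: $e_i\ge e_{i+2r}$ for all $i\ge0$.
\end{itemize}
\end{theorem}

We deduce it from a formula for $e(p,q)$. Let $\mathcal U$ and $\mathcal V$ be the two tautological subbundles on $\G_{(p,q)}=Gr(p,\CC^{a_2})\times Gr(q,\CC^{a_1})$, and let
$$\epsilon_{p,q}=c_{pq}(\mathcal U\otimes\mathcal V)^r\in H^{2rpq}(\G_{(p,q)})$$
be the Euler class of $(\mathcal U\otimes\mathcal V)^{\oplus r}$. Cohomology has rational coefficients throughout.

\begin{theorem}\label{thm:euler}
For every $(a_1,a_2)\in\ZZ_{\ge0}^2$, $0\le p\le a_2$ and $0\le q\le a_1$,
$$e(p,q)=\sum_{j\ge0}\dim\big(\epsilon_{p,q}\cdot H^{2j}(\G_{(p,q)})\big)\,\vv^{D(p,q)-2rj}.$$
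\end{theorem}

Thus the coefficient of $\vv^{D}$ is $1$ as soon as $\epsilon_{p,q}\ne0$. For $(a_1,a_2)\in\Phi_+^{im}$ and $D\ge0$, we prove this nonvanishing by linear algebra.

\medskip

Let us compare this with earlier work. Reading standard and canonical bases from stalks and multiplicities in the decomposition theorem is the method of Nakajima \cite{N} and Kimura--Qin \cite{KQ}. Li applies it to graded quiver varieties in \cite{Li1}, and in \cite{Li2} to bound supports in bipartite cluster algebras. The proof in \cite{Li1} identifies the triangular basis by means of a transversal slice theorem, a module built from the sheaves for all dimension vectors, and the invariance of the basis under mutation. It then finds the top coefficient by bounding the contribution of every other stratum. This takes three desingularizations and a long case analysis of quadratic inequalities \cite[\S8]{Li1}.

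We keep one deep input from that proof, the decomposition theorem with relative hard Lefschetz, and need none of the steps just listed. We use a single family of vector bundles $\tG_v$, which occurs in \cite[\S6.2]{Li1} as one of the auxiliary desingularizations. Its fibers match monomials in $X_0,X_1,X_2,X_3$ directly. The Euler class then computes the multiplicity at the origin, so the other multiplicities never have to be estimated.

Several further ideas are borrowed. Computing the multiplicity of a point summand as the rank of the map from costalk to stalk is standard; see \cite[Chapter 8]{CG} and \cite{dCM1}. Crawley-Boevey \cite{CB} used top Chern classes to detect subrepresentations of general quiver representations. In that language, our nonvanishing statement is equivalent to a result of Reineke \cite[Proposition 3.4]{R} on Kronecker quivers. We prove it in full, using Schofield's generic rank count \cite{S} and a short comparison of slopes.

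\medskip

Section 2 contains the algebra that we need, and \S3 introduces the varieties. In \S4 we express $e(p,q)$ as a multiplicity. Theorems \ref{thm:main} and \ref{thm:euler} are proved in \S5, and \S6 works out an example. The linear algebra lemma used in \S5 is proved in \S7.

\section{Rank-2 triangular bases}

\subsection{Definitions}
Our conventions are those of \cite{LLRZ,Li1}. Put $t=\vv^r$, and let $\qb ni$ be the Gaussian binomial coefficient in $t$, normalized to be invariant under $t\mapsto t^{-1}$. It is zero unless $0\le i\le n$.

The quantum torus is the $\ZZ[\vv^{\pm1}]$-algebra generated by $X_1^{\pm1},X_2^{\pm1}$ with $X_2X_1=\vv^2X_1X_2$. It has the basis $X^{(m,n)}=\vv^{mn}X_1^mX_2^n$, and
$$X^{(m,n)}X^{(m',n')}=\vv^{nm'-mn'}X^{(m+m',n+n')}.$$
An element is \emph{bar-invariant} if its coefficients in this basis are fixed by $\vv\mapsto\vv^{-1}$. Besides $X_1$ and $X_2$, we use only two cluster variables of $\mathcal A_\vv(r,r)$, namely
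$$X_3=(1+tX_2^r)X_1^{-1},\qquad X_0=X_2^{-1}(1+tX_1^r).$$
With $[x]_+=\max(x,0)$, the \emph{standard monomials} are
$$M[\ba]=\vv^{a_1a_2}X_3^{[a_1]_+}X_1^{[-a_1]_+}X_2^{[-a_2]_+}X_0^{[a_2]_+},\qquad \ba=(a_1,a_2)\in\ZZ^2 .$$
Let $\cL$ be their $\ZZ[\vv]$-span. We order $\ZZ^2$ componentwise.

\begin{definition}[\cite{BZ2}]
The triangular basis element $C[\ba]$ is the unique bar-invariant element of $M[\ba]+\sum_{\ba'<\ba}\vv\ZZ[\vv]M[\ba']$.
\end{definition}

\subsection{The monomials $M^*[w]$}
For $w=(w_0,w_1,w_2,w_3)\in\ZZ_{\ge0}^4$, let
$$M^*[w]=\vv^{(w_3-w_1)(w_0-w_2)}X_3^{w_3}X_1^{w_1}X_2^{w_2}X_0^{w_0}.$$
This is a standard monomial if $w_1w_3=w_0w_2=0$. The quantum binomial theorem gives
$$X_3^n=\sum_j t^{jn}\qb nj X_2^{rj}X_1^{-n},\qquad X_0^n=\sum_i t^{in}\qb ni X_2^{-n}X_1^{ri},$$
and therefore
\begin{equation}\label{eq:M}
M^*[w]=\sum_{i,j}t^{rij+iw_2+jw_1}\qb{w_0}{i}\qb{w_3}{j}X^{(ri+w_1-w_3,\;rj+w_2-w_0)}.
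\end{equation}
Part (a) of the next lemma is the straightening argument of \cite[\S7.4]{Li1}, written for the initial cluster. Part (b) is the usual uniqueness argument.

\begin{lemma}\label{lem:lattice}
{\rm(a)} Every $M^*[w]$ lies in $\cL$.

{\rm(b)} The only bar-invariant element of $M[\ba]+\vv\cL$ is $C[\ba]$.
\end{lemma}

\begin{proof}
(a) We have $X_3X_1^n=X_1^{n-1}(1+t^{2n-1}X_2^r)$ and $X_2^nX_0=(1+t^{2n-1}X_1^r)X_2^{n-1}$. So for $w_1w_3>0$ and for $w_0w_2>0$, respectively,
\begin{align*}
M^*[w]&=M^*[w-(0,1,0,1)]+t^{w_1+w_3-1}M^*[w-(0,1,-r,1)],\\
M^*[w]&=M^*[w-(1,0,1,0)]+t^{w_0+w_2-1}M^*[w-(1,-r,1,0)].
\end{align*}
The claim follows by induction on $w_0+w_3$.

(b) The difference between such an element and $C[\ba]$ is a bar-invariant finite sum $\sum c_{\ba'}M[\ba']$ with $c_{\ba'}\in\vv\ZZ[\vv]$. If it is nonzero, take $\ba'$ maximal with $c_{\ba'}\ne0$. By \eqref{eq:M}, the coefficient of $X^{-\ba'}$ in the sum is $c_{\ba'}$. But no nonzero element of $\vv\ZZ[\vv]$ is fixed by $\vv\mapsto\vv^{-1}$.
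\end{proof}

\section{The varieties $\tG_v$}

From now on $\ba=(a_1,a_2)\in\ZZ_{\ge0}^2$ is fixed, and $v=(p,q)$ ranges over the pairs with $0\le p\le a_2$ and $0\le q\le a_1$. Let
$$\E=(\CC^{a_2}\otimes\CC^{a_1})^{\oplus r}$$
be the space of $r$-tuples $\xi=(\xi_1,\dots,\xi_r)$ of $a_2\times a_1$ matrices. Let $U_\xi\subseteq\CC^{a_2}$ be the span of the columns of all the $\xi_h$, and let $V_\xi\subseteq\CC^{a_1}$ be the span of their rows. Rank conditions divide $\E$ into the locally closed strata
$$\E^\circ_u=\{\xi\mid(\dim U_\xi,\dim V_\xi)=u\}.$$
Let $\Sigma$ be the finite set of $u$ with $\E_u^\circ\neq\emptyset$. Note that $\E^\circ_0=\{0\}$.

\begin{definition}
Let $\tG_v=\{(\xi,U,V)\in\E\times\G_v\mid U_\xi\subseteq U,\ V_\xi\subseteq V\}$, and let $\pi_v:\tG_v\to\E$ be the projection.
\end{definition}

This variety is the total space of the bundle $\cN_v=(\mathcal U\otimes\mathcal V)^{\oplus r}$ over $\G_v$. Hence it is nonsingular and irreducible, of dimension
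$$n_v=p(a_2-p)+q(a_1-q)+rpq .$$
The map $\pi_v$ is projective, and $\pi_v^{-1}(0)$ is the zero section $\G_v$. Put
$$K_v=R\pi_{v*}\QQ_{\tG_v}[n_v].$$
If the cohomology sheaves of a constructible complex $K$ on $\E$ are constant on $\E_u^\circ$, where $u\in\Sigma$, we record its stalk at any $\xi\in\E_u^\circ$ by
$$\chi_u(K)=\sum_m t^{-m-n_u}\dim\cH^m(K)_\xi .$$
Then $\chi_u$ is additive on direct sums, and $\chi_u(K[1])=t\chi_u(K)$.

\begin{lemma}\label{lem:strata}
Let $u=(k,l)\in\Sigma$.

{\rm(a)} The stratum $\E_u^\circ$ is nonsingular and irreducible of dimension $n_u$. Moreover $l\le rk$ and $k\le rl$.

{\rm(b)} The cohomology sheaves of each $K_v$ are constant on $\E_u^\circ$, and
\begin{equation}\label{eq:stalk}
\sum_{v=(p,q)}\chi_u(K_v)X^{(rp-a_1,\,rq-a_2)}=M^*[a_2-k,\ rk-l,\ rl-k,\ a_1-l].
\end{equation}
\end{lemma}

\begin{proof}
(a) Since the ranks are constant on $\E_u^\circ$, the map $\rho:\E_u^\circ\to\G_u$, $\xi\mapsto(U_\xi,V_\xi)$, is a morphism. Its graph is the open subset of $\tG_u$ where both ranks are maximal, which proves the first statement. Each of the $r$ matrices $\xi_h$ has rank at most $\min(k,l)$, which proves the second.

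(b) Put $(i,j)=v-u$. Unless $i,j\ge0$, the complex $K_v$ vanishes on $\E_u^\circ$. If $i,j\ge0$, then over $\E_u^\circ$ the map $\pi_v$ is the pullback along $\rho$ of the fiber bundle
$$\{(U_0,V_0,U,V)\in\G_u\times\G_v\mid U_0\subseteq U,\ V_0\subseteq V\}\longrightarrow\G_u,$$
whose fiber is $Gr(i,a_2-k)\times Gr(j,a_1-l)$. As $\G_u$ is simply connected, proper base change shows that the cohomology sheaves are constant. From
$\sum_m t^{-m}\dim H^m(Gr(i,n))=t^{-i(n-i)}\qb ni$
we get
$$\chi_u(K_v)=t^{\,n_v-n_u-i(a_2-p)-j(a_1-q)}\qb{a_2-k}{i}\qb{a_1-l}{j}.$$
Since $n_v-n_u=i(a_2-p-k)+j(a_1-q-l)+r(ij+il+jk)$, the exponent of $t$ equals $rij+i(rl-k)+j(rk-l)$. Now compare with \eqref{eq:M}.
\end{proof}

\section{The decomposition theorem and the triangular basis}

\subsection{Facts about perverse sheaves}
We use the decomposition theorem and the relative hard Lefschetz theorem in the following form.

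\begin{theorem}[{\cite[\S6.2]{BBD}; see also \cite[\S1.6]{dCM2}}]\label{thm:BBD}
Let $\pi:Y\to Y'$ be a projective morphism of complex varieties, with $Y$ nonsingular and irreducible. Then $R\pi_*\QQ_Y[\dim Y]$ is a finite direct sum of shifts $\cP[m]$ of simple perverse sheaves. For each $\cP$, the multiplicities $\mu^m$ of $\cP[m]$ satisfy
\begin{equation}\label{eq:HL}
\mu^m=\mu^{-m}\quad\text{and}\quad\mu^m\ge\mu^{m+2}\qquad\text{for all }m\ge0.
\end{equation}
\end{theorem}

A simple perverse sheaf is the intersection complex $IC_Y(L)$ of an irreducible closed subvariety $Y$, with coefficients in a simple local system $L$ on a dense open subset. We write $IC_Y$ when $L=\QQ$. Let $n=\dim Y$. The complex $IC_Y$ is Verdier self-dual, it equals $\QQ[n]$ on the nonsingular locus, and
\begin{equation}\label{eq:support}
\cH^m(IC_Y)=0\ \text{ for }m<-n,\qquad\dim\operatorname{supp}\cH^m(IC_Y)<-m\ \text{ for }m>-n .
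\end{equation}

\subsection{The summands of $K_v$}
For $s\in\Sigma$, let $IC_s$ be the intersection complex of the closure of $\E_s^\circ$. In particular, $IC_0$ is the skyscraper sheaf at the origin.

\begin{lemma}\label{lem:summands}
{\rm(a)} There are integers $\mu^m_{v,s}\ge0$, satisfying \eqref{eq:HL} for each $v$ and $s$, such that
\begin{equation}\label{eq:decomp}
K_v\cong\bigoplus_{s\in\Sigma}\bigoplus_m IC_s[m]^{\oplus\mu_{v,s}^m}.
\end{equation}

{\rm(b)} The cohomology sheaves of $IC_s$ are constant on every stratum, and $\chi_s(IC_s)=1$. For $u\ne s$, the polynomial $\chi_u(IC_s)$ lies in $t\ZZ[t]$, and it is zero unless $n_u<n_s$.
\end{lemma}

\begin{proof}
(a) Apply Theorem \ref{thm:BBD}, and let a shift of $IC_Y(L)$ occur in $K_v$. A direct summand of a constant sheaf on a connected space is constant. So, by Lemma \ref{lem:strata}, the cohomology sheaves of $IC_Y(L)$ are constant on every stratum. Its support $Y$ is therefore the closure of a union of strata. Being irreducible, $Y$ is the closure of a single stratum $\E_s^\circ$. Then $L$ is constant on a dense open subset of $Y$, and so $IC_Y(L)=IC_s$.

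(b) The map $\pi_s$ is birational onto the closure of $\E_s^\circ$, so $IC_s$ is a summand of $K_s$. This gives the constancy. Since $IC_s$ equals $\QQ[n_s]$ on $\E_s^\circ$, we have $\chi_s(IC_s)=1$. Suppose $u\neq s$ and $\cH^m(IC_s)$ is nonzero on $\E^\circ_u$. Then $\E_u^\circ$ lies in the boundary of $\E_s^\circ$, so $n_u<n_s$. Together with \eqref{eq:support}, this gives $n_u<-m$.
\end{proof}

\subsection{The multiplicities at the origin}

\begin{proposition}\label{prop:mult}
For $v=(p,q)$ we have $e(p,q)=\sum_m\mu_{v,0}^m\,t^m$.
\end{proposition}

\begin{proof}
For $s\in\Sigma$, put
$$Z_s=\sum_{v=(p,q)}\sum_m\mu^m_{v,s}\,t^mX^{(rp-a_1,\,rq-a_2)}.$$
These elements are bar-invariant by \eqref{eq:HL}. Let $M_u$ denote the element \eqref{eq:stalk}. Then $M_0=M[\ba]$, and $M_u\in\cL$ for all $u\in\Sigma$ by Lemmas \ref{lem:strata}(a) and \ref{lem:lattice}(a). Applying $\chi_u$ to \eqref{eq:decomp} gives
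$$M_u=\sum_{s\in\Sigma}\chi_u(IC_s)\,Z_s\qquad(u\in\Sigma).$$
List the strata in order of dimension. By Lemma \ref{lem:summands}(b), the matrix of this system is unitriangular, with off-diagonal entries in $t\ZZ[t]$. Its inverse has the same form. Hence $Z_0\in M[\ba]+\vv\cL$, and $Z_0=C[\ba]$ by Lemma \ref{lem:lattice}(b).
\end{proof}

\section{Proofs of the main results}

Fix $v=(p,q)$. We drop the subscripts from $\G_v$, $\tG_v$, $\cN_v$ and $\epsilon_{p,q}$, and we put
$$\mu^m=\mu^m_{v,0},\qquad d=D(p,q)/r=\dim\G-rpq=n_v-2rpq.$$

\subsection{The formula for $e(p,q)$}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Let $\iota:\{0\}\to\E$ be the inclusion. We compute the rank of the natural map
\begin{equation}\label{eq:costalk}
H^{-m}(\iota^!K)\longrightarrow H^{-m}(\iota^*K)
\end{equation}
for $K=K_v$ in two ways.

Let $s\ne0$. By Lemma \ref{lem:summands}(b), the cohomology of $\iota^*IC_s$ lies in negative degrees. By duality, that of $\iota^!IC_s$ lies in positive degrees. So \eqref{eq:costalk} is zero for every shift of $IC_s$. For a shift of $IC_0$ it is an isomorphism. By \eqref{eq:decomp}, its rank for $K_v$ is $\mu^m$.

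On the other hand, base change identifies \eqref{eq:costalk} for $K_v$ with the restriction map
$$H^{n_v-m}(\tG,\tG\setminus\G)\longrightarrow H^{n_v-m}(\G).$$
The Thom isomorphism identifies the source with $H^{d-m}(\G)$, and the map with multiplication by the Euler class. Therefore
\begin{equation}\label{eq:mu}
\mu^m=\dim\big(\epsilon\cdot H^{d-m}(\G)\big).
\end{equation}
Since $\G$ has no odd cohomology, Proposition \ref{prop:mult} finishes the proof.
\end{proof}

\subsection{Nonvanishing of the Euler class}
For $\alpha,\beta\in\ZZ_{\ge0}^2$, let
$$R_\alpha=\Hom(\CC^{\alpha_1},\CC^{\alpha_2})^{\oplus r},\qquad
\langle\alpha,\beta\rangle=\alpha_1\beta_1+\alpha_2\beta_2-r\alpha_1\beta_2 .$$
These are the representation space and the Euler form of the Kronecker quiver with $r$ arrows. A pair $(f,g)\in R_\alpha\times R_\beta$ defines a linear map
\begin{align*}
\Delta_{f,g}:\ \Hom(\CC^{\alpha_1},\CC^{\beta_1})\oplus\Hom(\CC^{\alpha_2},\CC^{\beta_2})&\longrightarrow\Hom(\CC^{\alpha_1},\CC^{\beta_2})^{\oplus r},\\
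(\phi_1,\phi_2)&\longmapsto(g_h\phi_1-\phi_2f_h)_{1\le h\le r}.
\end{align*}
The dimension of the source minus that of the target is $\langle\alpha,\beta\rangle$.

\begin{lemma}\label{lem:onto}
If $\langle\alpha,\beta\rangle\ge0$ and $\langle\alpha+\beta,\alpha+\beta\rangle\le0$, then $\Delta_{f,g}$ is surjective for some $(f,g)$.
\end{lemma}

The proof uses nothing from the rest of the paper, and is given in \S\ref{sec:technical}.

\begin{proposition}\label{prop:nonzero}
If $\ba\in\Phi_+^{im}$ and $d\ge0$, then $\epsilon\ne0$.
\end{proposition}

\begin{proof}
An element $\omega\in\E^*$ is an $r$-tuple of bilinear forms on $\CC^{a_2}\times\CC^{a_1}$. Restricting them to $U\times V$ gives a section $\sigma_\omega$ of $\cN^*$, and these sections span every fiber.

We first find one section with a transverse zero. Write $\CC^{a_2}=U\oplus U'$ and $\CC^{a_1}=V\oplus V'$ with $(U,V)\in\G$. The vectors $\alpha=(p,a_1-q)$ and $\beta=(a_2-p,q)$ satisfy $\langle\alpha,\beta\rangle=d$ and $\alpha+\beta=(a_2,a_1)$. So Lemma \ref{lem:onto} provides maps $f_h:U\to(V')^*$ and $g_h:U'\to V^*$ for which $\Delta_{f,g}$ is surjective. Define
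$$\omega_h(x+x',\,y+y')=g_h(x')(y)-f_h(x)(y')\qquad(x\in U,\ x'\in U',\ y\in V,\ y'\in V').$$
The graphs of linear maps $\phi:U\to U'$ and $\psi:V\to V'$ form a chart of $\G$ around $(U,V)$. In this chart,
$$\sigma_\omega(\phi,\psi)=(g_h\phi-\psi^*f_h)_h=\Delta_{f,g}(\phi,\psi^*).$$
Thus $(U,V)$ is a transverse zero of $\sigma_\omega$.

Now $\mathcal Z=\{(\omega,z)\in\E^*\times\G\mid\sigma_\omega(z)=0\}$ is a vector bundle over $\G$. The projection $\mathcal Z\to\E^*$ is a submersion at $(\omega,z)$ exactly when $z$ is a transverse zero of $\sigma_\omega$. So its image has nonempty interior, and by Sard's theorem contains a regular value $\omega'$. The section $\sigma_{\omega'}$ is everywhere transverse, and its zero set is a nonempty projective manifold. The class of this manifold is $c_{rpq}(\cN^*)=\pm\epsilon$. It is nonzero because the manifold has positive degree.
\end{proof}

\subsection{Proof of the main theorem}

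\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:mult}, $e_{rm}=\mu^m$, and $e_i=0$ if $r\nmid i$. So \eqref{eq:HL} gives symmetry and unimodality. By \eqref{eq:mu}, $\mu^m=0$ unless $d-m$ is even and nonnegative. By symmetry, $\mu^m=0$ unless $|m|\le d$. In particular $e(p,q)=0$ if $D<0$.

If $D\ge0$, then $\epsilon\neq0$ by Proposition \ref{prop:nonzero}, so $\mu^d=\dim(\epsilon\cdot H^0(\G))=1$. By \eqref{eq:HL} again, $\mu^{-d}=1$ and $\mu^m\ge1$ for every $m\in\{-d,-d+2,\dots,d\}$.
\end{proof}

\section{An example}

Take $r=3$, $\ba=(3,4)$ and $(p,q)=(1,1)$, so that $D=6$. Here $\G=\mathbb P^3\times\mathbb P^2$ has cohomology ring $\QQ[x,y]/(x^4,y^3)$, and $\epsilon=-(x+y)^3$. Multiplication by $\epsilon$ has ranks $1,2,1$ on $H^0,H^2,H^4$. Theorem \ref{thm:euler} gives
$$e(1,1)=\vv^6+2+\vv^{-6}.$$
This can be checked from the definition of $C[3,4]$. By \eqref{eq:M}, the coefficients of $M[3,4]$ with $pq=0$ are already bar-invariant. So $e(1,1)$ agrees modulo $\vv\ZZ[\vv]$ with the corresponding coefficient of $M[3,4]$, which is $t^3\qb41\qb31=\vv^{-6}+2+3\vv^6+\cdots$. Bar-invariance gives the same value as above. (The constant term $1$ listed for this coefficient in \cite[\S10.1]{Li1} appears to be a misprint.)

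\section{Proof of Lemma \ref{lem:onto}}\label{sec:technical}

Assume that $\langle\alpha,\beta\rangle\ge0$ and that no $\Delta_{f,g}$ is surjective. We show that $\delta=\alpha+\beta$ satisfies $\langle\delta,\delta\rangle>0$.

\subsection{Counting dimensions}
Following Schofield \cite{S}, we find $\kappa,\gamma,\lambda\in\ZZ_{\ge0}^2$ with $\alpha=\kappa+\gamma$, $\beta=\gamma+\lambda$ and
\begin{equation}\label{eq:three}
\langle\kappa,\lambda\rangle<0,\qquad\langle\kappa,\gamma\rangle\ge0,\qquad\langle\gamma,\lambda\rangle\ge0 .
\end{equation}

Put $R=R_\alpha\times R_\beta$. For $0\le\gamma\le\alpha,\beta$, write $\kappa=\alpha-\gamma$ and $\lambda=\beta-\gamma$, and let
$$I_\gamma=\{(f,g,\phi_1,\phi_2)\mid\Delta_{f,g}(\phi_1,\phi_2)=0,\ \rank\phi_1=\gamma_1,\ \rank\phi_2=\gamma_2\}.$$
The pairs $(\phi_1,\phi_2)$ of these ranks form an irreducible variety of dimension $\sum_i(\alpha_i\beta_i-\kappa_i\lambda_i)$. For a fixed pair, the image of the linear map $(f,g)\mapsto\Delta_{f,g}(\phi_1,\phi_2)$ consists of the $r$-tuples of maps sending $\ker\phi_1$ into $\im\phi_2$. It has dimension $r(\alpha_1\beta_2-\kappa_1\lambda_2)$. So $I_\gamma$ is a vector bundle over the variety of pairs, and
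$$\dim I_\gamma=\dim R+\langle\alpha,\beta\rangle-\langle\kappa,\lambda\rangle .$$
For general $(f,g)$, the space $\ker\Delta_{f,g}$ is the union of the fibers of those projections $I_\gamma\to R$ that are dominant, and these fibers have dimension $\langle\alpha,\beta\rangle-\langle\kappa,\lambda\rangle$. By assumption, $\dim\ker\Delta_{f,g}>\langle\alpha,\beta\rangle$. Hence some $I_\gamma$ dominates $R$ and has $\langle\kappa,\lambda\rangle<0$. Fix this $\gamma$.

Taking $W_i=\ker\phi_i$, we see that a general $f\in R_\alpha$ admits subspaces $W_i\subseteq\CC^{\alpha_i}$ of dimensions $\kappa_i$ with $f_h(W_1)\subseteq W_2$ for all $h$. The triples $(f,W_1,W_2)$ with this property form a vector bundle over a product of two Grassmannians, of total dimension
$$\kappa_1\gamma_1+\kappa_2\gamma_2+\dim R_\alpha-r\kappa_1\gamma_2=\dim R_\alpha+\langle\kappa,\gamma\rangle .$$
Therefore $\langle\kappa,\gamma\rangle\ge0$. The same count for $g\in R_\beta$ and the subspaces $\im\phi_i$ gives $\langle\gamma,\lambda\rangle\ge0$. This proves \eqref{eq:three}. Note that $\gamma\ne0$, since $\langle\kappa,\lambda\rangle<0\le\langle\alpha,\beta\rangle$.

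\subsection{Comparing slopes}
The first inequality of \eqref{eq:three} forces $\kappa_1,\lambda_2>0$. With $x=\kappa_2/\kappa_1$ and $y=\lambda_1/\lambda_2$, the three inequalities read
$$x+y<r,\qquad\gamma_1\ge(r-x)\gamma_2,\qquad\gamma_2\ge(r-y)\gamma_1 .$$
As $\gamma\neq0$, both $\gamma_1$ and $\gamma_2$ are positive. So $z=\gamma_2/\gamma_1$ satisfies
$$x+z^{-1}\ge r,\qquad z+y\ge r .$$
Comparing with $x+y<r$ gives $x<z$ and $y<z^{-1}$, and hence $xy<1$. Since $\delta=\kappa+2\gamma+\lambda$,
\begin{align*}
\delta_2-x\delta_1&=2\gamma_1(z-x)+\lambda_2(1-xy)>0,\\
\delta_1-y\delta_2&=2\gamma_2(z^{-1}-y)+\kappa_1(1-xy)>0 .
\end{align*}
Thus $\theta=\delta_2/\delta_1$ satisfies $\theta>x$ and $\theta^{-1}>y$. If $\theta\le z$, then $\theta+\theta^{-1}>x+z^{-1}\ge r$. If $\theta\ge z$, then $\theta+\theta^{-1}>z+y\ge r$. In both cases
$$\langle\delta,\delta\rangle=\delta_1\delta_2(\theta+\theta^{-1}-r)>0,$$
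which proves Lemma \ref{lem:onto}. \qed

\end{document}
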